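\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textbf{\roman*)},leftmargin=0.8cm,itemsep=2pt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tS}{\tilde S}
\newcommand{\tX}{\tilde X}
\newcommand{\g}{\gamma}
\newcommand{\e}{\mathrm{e}}

\title{Random walks with echoed steps:\\ a short proof of the strong convergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At each time, a random walk with echoed steps either makes a fresh step or, with probability $p$, repeats a uniformly chosen past step multiplied by an independent factor $\xi\geq0$. Portillo del Valle showed that if $p\E\xi>1$, then the position at time $n$ divided by $n^{p\E\xi}$ converges almost surely. The limit vanishes when $\E[\xi\log\xi]\geq\E\xi$. Otherwise it is non-constant, and the convergence holds in $L^\g$ for an explicit range of $\g$. We give a short proof of this theorem under the same hypotheses. It uses only the martingale convergence theorems, Fatou's lemma and Stirling's formula, and involves no trees, urns, branching random walks or changes of measure. The limit theorems for $p\E\xi\leq1$ follow from the same estimates and a classical martingale inequality.
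\end{abstract}

\section{Introduction}\label{sec:intro}

The elephant random walk of Sch\"utz and Trimper \cite{ST} builds each new step from a uniformly chosen earlier one. The same memory rule drives the step-reinforced and the counterbalanced random walks of Bertoin \cite{NRBM,Count}, in which the remembered step is repeated or reversed, respectively. Portillo del Valle \cite{PdV} introduced the \emph{random walk with echoed steps} (RWES), in which it is multiplied by a random factor. This is the process $\tS_n=\tX_1+\cdots+\tX_n$ with steps
\begin{equation}\label{eq:model}
 \tX_1=X_1,\qquad \tX_n=(1-\varepsilon_n)X_n+\varepsilon_n\xi_n\tX_{\U[n]}\quad(n\geq2).
\end{equation}
Here the \emph{spins} $X_n$ are copies of a variable $X$, the \emph{echoes} $\xi_n$ are copies of a variable $\xi$, the $\varepsilon_n$ are Bernoulli$(p)$, $\U[n]$ is uniform on $\{1,\dots,n-1\}$, and all these variables are independent. As in \cite{PdV}, we always assume that
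\begin{equation}\label{eq:H}
 p\in(0,1],\quad \xi\geq0,\quad \p(X=0)<1,\quad \p(\xi=0)<1,\quad X,\xi\in L^\alpha\ \text{ for some }\alpha>1.\tag{H}
\end{equation}
We use the convention $0\log0=0$ and the notation
\[
 m_\g=\E\xi^\g,\qquad a=pm_1,\qquad \Lambda=\{\g>1:\ \E|X|^\g<\infty\text{ and }m_\g<\g m_1\}.
\]
Our purpose is to give a simple proof of the main theorem of \cite{PdV}, which describes the supercritical regime.

\begin{theorem}[{\cite[Theorem 1.1]{PdV}}]\label{thm:super}
Let $a>1$. Then $n^{-a}\tS_n$ converges almost surely to an integrable variable $M_\infty$.
\begin{enumerate}
 \item If $\E[\xi\log\xi]<m_1$, then $\Lambda\neq\emptyset$ and the convergence takes place in $L^\g$ for all $\g\in\Lambda$. The limit is not constant, and
 \[
  \E M_\infty=\frac{\E X}{\Gamma(1+a)}\Big[1+\frac{1-p}{a-1}\Big].
 \]
 \item If $\E[\xi\log\xi]\geq m_1$, then $M_\infty=0$ almost surely.
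\end{enumerate}
\end{theorem}

The two companion results for $a\leq1$ need little extra work, so we prove them as well. The first is a law of large numbers.

\begin{theorem}[{\cite[Theorem 1.2]{PdV}}]\label{thm:LLN}
The following limits hold almost surely and in $L^\g$ for some $\g>1$.
\begin{enumerate}
 \item If $a=1$ and $\E[\xi\log\xi]<m_1$, then $\tS_n/(n\log n)\to(1-p)\E X$.
 \item If $a<1$, then $\tS_n/n\to(1-p)\E X/(1-a)$.
\end{enumerate}
\end{theorem}

The second gives the next term of the expansion. We write $C_{\mathrm E}$ for Euler's constant.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{PdV}}]\label{thm:sub}
Let $a\in(1/2,1]$ and $\Lambda\cap(1/a,\infty)\neq\emptyset$; when $a=1$, the latter condition is equivalent to $\E[\xi\log\xi]<m_1$. There is a centered variable $N_\infty$ such that the following limits hold almost surely and in $L^\g$ for all $\g\in\Lambda$.
\begin{enumerate}
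 \item If $a=1$, then
 \[
  \frac1n\big[\tS_n-(1-p)\E X\,n\log n\big]\longrightarrow N_\infty+\big(p+(1-p)C_{\mathrm E}\big)\E X .
 \]
 \item If $a<1$, then
 \[
  \frac1{n^a}\Big[\tS_n-\frac{(1-p)\E X}{1-a}\,n\Big]\longrightarrow N_\infty+\frac{(p-a)\E X}{(1-a)\Gamma(1+a)} .
 \]
\end{enumerate}
The variable $N_\infty$ is not constant, unless $X$ is constant and $\xi\equiv1$.
\end{theorem}

This statement makes two small corrections to the one in \cite{PdV}, where the limits are said to be centered and non-constant. They are centered only after the displayed constants are removed, and the deterministic walk $\tS_n=nX$ has to be excluded.

The proof of Theorem \ref{thm:super} in \cite{PdV} starts with the case $p=1$. There, moments are bounded through a P\'olya urn decomposition. Part ii) is obtained by embedding the walk in a continuous time branching random walk and changing measure along a spine. Percolation on random recursive trees then gives the case $p<1$, and the $L^\g$ convergence is derived from iterated Burkholder--Davis--Gundy inequalities. This route also yields series representations and distributional properties of the limits, which we do not discuss.

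The case $p=1$ has close relatives in earlier work. The steps are then the weights studied by Bassetti and Ladelli \cite{BL} for kinetic equations, with splitting vector $(1,\xi)$. Their results on the martingale of weights give $L^1$ convergence when $\E[\xi\log\xi]<m_1$ and a zero limit when $\E[\xi\log\xi]>m_1$. The case of equality is more delicate. Chauvin, Klein, Marckert and Rouault \cite{CKMR} treated it for binary search trees, and Bogus, Buraczewski and Marynych \cite{BBM} for kinetic equations, in both cases by passing to a branching random walk. The underlying criterion is due to Kahane and Peyri\`ere \cite{KP} and Biggins \cite{Biggins}, and its spine proof is due to Lyons \cite{Lyons}.

We work directly with the recursion \eqref{eq:model}, for all $p$ at once. In Section \ref{sec:prelim} we observe that adding a constant to every step absorbs the fresh steps, so that the power sums of the steps become martingales after normalization. These are variants of the martingales in \cite{Bercu,BR,BL,PdV}. Section \ref{sec:abs} contains the two estimates on which everything rests. The first bounds moments of any order by a one-step recursion. It separates small from large increments, as is done in \cite[Lemma 3.4]{PdV} following Uchiyama \cite{Uchiyama}, but our threshold shrinks with time, which removes the induction on the exponent. The second proves that the limit vanishes, equality case included, by applying Fatou's lemma to a combination of three power sums. The theorems are deduced in Section \ref{sec:proofs}.

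\section{Preliminaries}\label{sec:prelim}

Let $\F_n$ be generated by the variables in \eqref{eq:model} with index at most $n$, and let $\F_0$ be trivial. The letter $C$ stands for constants that do not depend on $n$. Put
\[
 A_n(h)=\sum_{k=1}^n|\tX_k|^h,\qquad A_n=A_n(1),\qquad c_n(r)=\frac{\Gamma(n+r)}{\Gamma(n)} .
\]
Then $c_{n+1}(r)=(1+r/n)c_n(r)$. By Stirling's formula, $c_n(r)/n^r\to1$ uniformly for $r$ in compact subsets of $[0,\infty)$.

Let $h\geq1$ be such that $X,\xi\in L^h$. By induction, every step belongs to $L^h$. Let $f(x)=|x|^h$; when $h=1$ we also allow $f(x)=x$. Since $f(\xi x)=\xi^hf(x)$, the definition \eqref{eq:model} gives
\begin{equation}\label{eq:onestep}
 \E[f(\tX_{n+1})\mid\F_n]=(1-p)\E f(X)+\frac{pm_h}{n}\sum_{k=1}^nf(\tX_k).
\end{equation}
A shift removes the constant term.

\begin{lemma}\label{lem:shift}
For $r\neq1$, let $\beta=(1-p)\E f(X)/(r-1)$ and $T_n=\sum_{k=1}^n\big(f(\tX_k)+\beta\big)$.
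\begin{enumerate}
 \item If $r=pm_h$, then $T_n/c_n(r)$ is a martingale.
 \item If $f(x)=|x|^h$, $r>1$ and $r\geq pm_h$, then $\E[T_{n+1}-T_n\mid\F_n]\leq rT_n/n$ and $\E|\tX_n|^h=O(n^{r-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $(1-p)\E f(X)+\beta=r\beta$, identity \eqref{eq:onestep} reads
\[
 \E[T_{n+1}-T_n\mid\F_n]=r\beta+\frac{pm_h}{n}\sum_{k=1}^nf(\tX_k).
\]
The right-hand side equals $rT_n/n$ in case i), and is at most $rT_n/n$ in case ii). In the latter case it follows that $\E T_n=O(c_n(r))$. Since $\beta\geq0$, we get $\E|\tX_{n+1}|^h\leq r\E T_n/n=O(n^{r-1})$.
\end{proof}

When $a\neq1$ and $pm_h>1$, respectively, we thus have the martingales
\begin{equation}\label{eq:mart}
 M_n=\frac{1}{c_n(a)}\Big[\tS_n+\frac{(1-p)\E X}{a-1}\,n\Big],\qquad
 Z_n(h)=\frac{A_n(h)+\beta_hn}{c_n(pm_h)},\quad\text{where }\beta_h=\frac{(1-p)\E|X|^h}{pm_h-1}.
\end{equation}

The condition on $\E[\xi\log\xi]$ enters through the convex function
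\[
 \kappa(t)=pm_{1+t}-(1+t)a .
\]
By \eqref{eq:H} and dominated convergence, $\kappa$ is smooth near $0$, with
\begin{equation}\label{eq:kappa}
 \kappa(0)=0,\qquad\kappa'(0)=p\big(\E[\xi\log\xi]-m_1\big),\qquad\kappa''(0)=p\,\E[\xi(\log\xi)^2].
\end{equation}
The inequality $m_\g<\g m_1$ means that $\kappa(\g-1)<0$. Hence, by convexity, $\Lambda\neq\emptyset$ if and only if $\E[\xi\log\xi]<m_1$, and $\g\in\Lambda$ implies $(1,\g]\subset\Lambda$.

The last lemma of this section will show that the limits are not constant.

\begin{lemma}\label{lem:const}
If $\tS_1,\tS_2,\tS_3$ are almost surely constant, then $X$ is constant and $\xi\equiv1$.
\end{lemma}

\begin{proof}
The first three steps are constants $x_1,x_2,x_3$, and $X\equiv x_1\neq0$. On $\{\varepsilon_2=1\}$ we have $x_2=\xi_2x_1$, so $\xi\equiv m_1>0$ and $x_2=m_1x_1$. The events $\{\varepsilon_3=1,\U[3]=1\}$ and $\{\varepsilon_3=1,\U[3]=2\}$ have positive probability and give $x_3=m_1x_1$ and $x_3=m_1^2x_1$, respectively. Thus $m_1=1$.
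\end{proof}

\section{The sum of the absolute values of the steps}\label{sec:abs}

Since $|\tS_n|\leq A_n$, the two parts of Theorem \ref{thm:super} come down to the following upper bounds on $A_n$.

\begin{proposition}\label{prop:moments}
Let $q>1$ and $X,\xi\in L^q$. If $\rho>1$ satisfies $\rho\geq a$ and $q\rho>pm_q$, then $\E A_n^q=O(n^{q\rho})$.
\end{proposition}

\begin{proposition}\label{prop:zero}
If $a>1$ and $\E[\xi\log\xi]\geq m_1$, then $n^{-a}A_n\to0$ almost surely.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:moments}}

Let $T_n=A_n+n(1-p)\E|X|/(\rho-1)$ and $D_n=T_{n+1}-T_n\geq0$. Set $r=\max\{\rho,pm_q\}$, so that $1<r<q\rho$. Lemma \ref{lem:shift}ii), applied with $h=1$ and with $h=q$, gives
\begin{equation}\label{eq:D}
 \E[D_n\mid\F_n]\leq\frac{\rho}{n}T_n,\qquad \E D_n^q\leq Cn^{r-1}.
\end{equation}
For any $\delta>0$ we have $T_{n+1}\leq(1+\delta)T_n$ if $D_n\leq\delta T_n$, and $T_{n+1}\leq(1+1/\delta)D_n$ otherwise. By the mean value theorem,
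\[
 T_{n+1}^q-T_n^q\leq qT_{n+1}^{q-1}D_n\leq q(1+\delta)^{q-1}T_n^{q-1}D_n+q(1+1/\delta)^{q-1}D_n^q .
\]
Choose $\delta=n^{-\theta}$ with $\theta=\rho-r/q>0$, and note that $\theta(q-1)+r=q\rho-\theta$. Taking expectations and using \eqref{eq:D}, we obtain
\[
 \E T_{n+1}^q\leq\Big(1+\frac{q\rho}{n}+\frac{C}{n^{1+\theta}}\Big)\E T_n^q+Cn^{q\rho-1-\theta}.
\]
Therefore $u_n=\E T_n^q/c_n(q\rho)$ satisfies $1+u_{n+1}\leq(1+Cn^{-1-\theta})(1+u_n)$. Since $\sum n^{-1-\theta}<\infty$, the sequence $u_n$ is bounded. The claim follows because $A_n\leq T_n$.\qed

\subsection{Proof of Proposition \ref{prop:zero}}

The non-negative martingale $Z_n=Z_n(1)$ converges almost surely to an integrable limit $Z_\infty$. Since $a>1$, also $n^{-a}A_n\to Z_\infty$. In particular $|\tX_n|=A_n-A_{n-1}=o(n^a)$. So the numbers $x_{n,k}=n^{-a}|\tX_k|$ satisfy, almost surely,
\begin{equation}\label{eq:small}
 \sum_{k=1}^nx_{n,k}\to Z_\infty\qquad\text{and}\qquad\max_{k\leq n}x_{n,k}\leq1\ \text{ for all large }n.
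\end{equation}
Thus raising the $x_{n,k}$ to a power above $1$ eventually lowers their sum. We shall see that, in conditional mean, it raises the sum, and that the two facts are compatible only if $Z_\infty=0$.

By hypothesis $\kappa'(0)\geq0$. Also $\p(\xi>1)>0$, so $\kappa''(0)>0$ by \eqref{eq:kappa}. Define
\[
 t_n=\frac1{\kappa'(0)\log n}\quad\text{if }\kappa'(0)>0,\qquad
 t_n=\Big(\frac{2}{\kappa''(0)\log n}\Big)^{1/2}\quad\text{if }\kappa'(0)=0 .
\]
By Taylor's formula, $\kappa(jt_n)\log n$ tends to $j$ in the first case and to $j^2$ in the second. In both cases the limits $K_j=\lim_n n^{\kappa(jt_n)}$ exist, with
\[
 K_0=1,\qquad K_1=\e,\qquad K_2\leq\e^4 .
\]
Fix $\ell\geq1$ and $j\in\{0,1,2\}$, and write $h=1+jt_n$. For large $n$ we have $h<\alpha$ and $pm_h>1$, so $Z(h)$ is a martingale and
\begin{equation}\label{eq:three}
 \E\Big[\sum_{k=1}^nx_{n,k}^{1+jt_n}\Bigm|\F_\ell\Big]
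 =n^{\kappa(jt_n)}\Big[\frac{c_n(pm_h)}{n^{pm_h}}Z_\ell(h)-\beta_hn^{1-pm_h}\Big]
 \xrightarrow[n\to\infty]{}K_jZ_\ell\quad\text{a.s.}
\end{equation}
For the limit we used the uniformity in Stirling's formula, the convergence $pm_h\to a>1$, and the continuity of $\beta_h$ and $Z_\ell(h)$ at $h=1$.

Now let $\lambda=\e^{-4}$ and consider the non-negative variables
\[
 Q_n=\sum_{k=1}^nx_{n,k}\big(1-\lambda x_{n,k}^{t_n}\big)^2 .
\]
By \eqref{eq:small}, $\liminf_nQ_n\geq(1-2\lambda)Z_\infty$. Expanding the square and using \eqref{eq:three},
\[
 \lim_n\E[Q_n\mid\F_\ell]=(1-2\e\lambda+K_2\lambda^2)Z_\ell\leq\big(1-(2\e-1)\lambda\big)Z_\ell\leq(1-4\lambda)Z_\ell .
\]
The conditional Fatou lemma therefore yields
\[
 (1-2\lambda)\,\E[Z_\infty\mid\F_\ell]\leq(1-4\lambda)Z_\ell\quad\text{a.s.}
\]
As $\ell\to\infty$, we have $Z_\ell\to Z_\infty$ and, by L\'evy's martingale theorem, $\E[Z_\infty\mid\F_\ell]\to Z_\infty$ almost surely. Hence $(1-2\lambda)Z_\infty\leq(1-4\lambda)Z_\infty$, that is, $Z_\infty=0$.\qed

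\begin{remark}
The tension between large steps and a finite limit is also what drives the spine proof of \cite{Lyons}, which locates the large steps through the fluctuations of a random walk under a new measure. Here they are detected by the square in $Q_n$, a form of the Paley--Zygmund second moment argument. This gains only a fixed factor smaller than $1$, and conditioning on $\F_\ell$ makes such a gain sufficient.
\end{remark}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:super}}

The martingales in \eqref{eq:mart} satisfy $|M_n|\leq Z_n(1)$. So $M$ is bounded in $L^1$ and converges almost surely to an integrable limit $M_\infty$. Moreover,
\begin{equation}\label{eq:SM}
 \frac{\tS_n}{n^a}=\frac{c_n(a)}{n^a}M_n-\frac{(1-p)\E X}{a-1}\,n^{1-a}\longrightarrow M_\infty\quad\text{a.s.}
\end{equation}
Part ii) follows from Proposition \ref{prop:zero}, since $|\tS_n|\leq A_n$.

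For part i), we saw in Section \ref{sec:prelim} that $\Lambda\neq\emptyset$. Let $\g\in\Lambda$. Proposition \ref{prop:moments} with $q=\g$ and $\rho=a$ shows that $M$ is bounded in $L^\g$. Hence $M$ converges in $L^\g$, and by \eqref{eq:SM} so does $n^{-a}\tS_n$. In particular $\E M_\infty=\E M_1$, which is the stated value because $c_1(a)=\Gamma(1+a)$. If $M_\infty$ were constant, then so would be every $M_n=\E[M_\infty\mid\F_n]$, and hence every $\tS_n$. Lemma \ref{lem:const} would give $a=p\leq1$, a contradiction.\qed

\begin{remark}
For $p=1$, Proposition 3.1 of \cite{PdV} extends Theorem \ref{thm:super} to all $m_1>0$, and the above proof covers this too. The requirements $r>1$, $\rho>1$, $pm_h>1$ and $a>1$ served only to define and control the shifts, and to rule out the walk $\tS_n=nX$ with $X$ constant. When $p=1$ all shifts are taken to be $0$. The theorem then holds for every $m_1>0$, with $\E M_\infty=\E X/\Gamma(1+m_1)$ in part i), and with a non-constant limit there unless $X$ is constant and $\xi\equiv1$.
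\end{remark}

\subsection{Proof of Theorem \ref{thm:sub}}

For $a\leq1$ we need one classical inequality. If $\g>1$ and $(\Delta_k)$ are martingale differences, then
\begin{equation}\label{eq:ros}
 \E\Big|\sum_{k=1}^n\Delta_k\Big|^\g\leq C_\g\sum_{k=1}^n\E|\Delta_k|^\g+C_\g\mathbf 1_{\{\g>2\}}\,\E\Big[\Big(\sum_{k=1}^n\E[\Delta_k^2\mid\F_{k-1}]\Big)^{\g/2}\Big].
\end{equation}
This is the von Bahr--Esseen inequality \cite{vBE} for $\g\leq2$, and Rosenthal's inequality \cite[Theorem 2.12]{HH} for $\g>2$.

Let $d_n=\tX_n-\E[\tX_n\mid\F_{n-1}]$. By \eqref{eq:onestep}, $\tS_{n+1}=(1+a/n)\tS_n+(1-p)\E X+d_{n+1}$. For every value of $a$, it follows that
\begin{equation}\label{eq:N}
 N_n:=\frac{\tS_n-\E\tS_n}{c_n(a)}=\sum_{k=1}^n\frac{d_k}{c_k(a)} .
\end{equation}
By Lemma \ref{lem:shift}ii), whenever $X,\xi\in L^\g$ and $r>\max\{1,pm_\g\}$,
\begin{equation}\label{eq:d}
 \E|d_n|^\g\leq2^\g\,\E|\tX_n|^\g=O(n^{r-1}).
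\end{equation}

Under the hypotheses of the theorem, it suffices to consider $\g\in\Lambda$ with $\g a>1$, since convergence in $L^\g$ implies convergence for smaller exponents. We show that the martingale $N$ is bounded in $L^\g$. We may take $r<\g a$ in \eqref{eq:d}, so $\sum_n\E|d_n/c_n(a)|^\g<\infty$. In view of \eqref{eq:ros}, this settles the case $\g\leq2$.

If $\g>2$, then $2\in\Lambda$. Since also $a>1/2$, we can choose $\rho$ with
\[
 \max\{1,\ pm_2,\ 2pm_\g/\g\}<\rho<2a .
\]
The squares $\tX_n^2$ are the steps of a RWES with spins $X_n^2$ and echoes $\xi_n^2$. Proposition \ref{prop:moments} for that walk, with $q=\g/2$, gives $\|A_n(2)\|_{\g/2}=O(n^\rho)$. By \eqref{eq:onestep},
\[
 \big\|\E[d_{n+1}^2\mid\F_n]\big\|_{\g/2}\leq\E X^2+\frac{pm_2}{n}\|A_n(2)\|_{\g/2}=O(n^{\rho-1}).
\]
As $\sum_nn^{\rho-1-2a}<\infty$, Minkowski's inequality bounds the last term of \eqref{eq:ros} uniformly in $n$.

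Thus $N_n$, and with it $n^{-a}(\tS_n-\E\tS_n)$, converges almost surely and in $L^\g$ to a centered variable $N_\infty$. If $N_\infty$ is constant, then $N_n=0$ for all $n$, and Lemma \ref{lem:const} shows that $X$ is constant and $\xi\equiv1$. It remains to insert the mean:
\begin{equation}\label{eq:mean}
 \E\tS_n=\begin{cases}
  \dfrac{(1-p)\E X}{1-a}\,n+\dfrac{(p-a)\E X}{(1-a)\Gamma(1+a)}\,c_n(a)&\text{if }a<1,\\[3mm]
  n\,\E X\Big[p+(1-p)\displaystyle\sum_{k=1}^n\frac1k\Big]&\text{if }a=1.
 \end{cases}
\end{equation}
The first line is the identity $\E M_n=\E M_1$. The second follows from $\E\tS_{n+1}/(n+1)=\E\tS_n/n+(1-p)\E X/(n+1)$.\qed

\subsection{Proof of Theorem \ref{thm:LLN}}

Part i) follows from Theorem \ref{thm:sub}i) after division by $\log n$. For part ii), let $a<1$. By continuity, there is $\g\in(1,\min\{2,\alpha\})$ with $pm_\g<\g$. We may then take $r<\g$ in \eqref{eq:d}, so that $\sum_n\E|d_n/n|^\g<\infty$. By \eqref{eq:ros}, the series $\sum_nd_n/n$ converges almost surely and in $L^\g$. The sequence $b_n=n/c_n(a)$ increases to infinity. Kronecker's lemma, which is valid in any normed space, and \eqref{eq:N} now give
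\[
 \frac{\tS_n-\E\tS_n}{n}=\frac1{b_n}\sum_{k=1}^nb_k\,\frac{d_k}{k}\longrightarrow0\quad\text{a.s.\ and in }L^\g .
\]
Together with the first line of \eqref{eq:mean}, this proves the claim.\qed

\end{document}
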